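# Meromorphic continuation of the weighted invariant trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong weighted Arthur's invariant trace formula by automorphic $L$-functions $L^V(s,\pi,r)$ for $\operatorname{Re}s$ large, and posed the problem of continuing it to $s=1$. We show that for his distribution this fails: for the standard representation of $\mathrm{GL}_n$, $n\ge 6$, the line $\operatorname{Re}s=\frac{n+1}2-\frac5n$ can be a natural boundary. The obstruction comes from the way the formula is made invariant. We give an invariant formula with the same main terms that holds in an explicit half-plane for every $(G,r)$. It continues meromorphically to all of $\mathbb C$ for the standard representations of $\mathrm{GL}_n$ and of the symplectic, special orthogonal and unitary groups, over any number field.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected reductive group over a number field $F$, and let $r$ be a finite-dimensional representation of ${}^LG$ (finite Galois form). Let $V$ be a finite set of places containing the archimedean and the ramified ones. Write $G_V=G(F_V)$, and let $\mathcal H(G_V)$ be the Hecke algebra. The basic function is the series $b_s=\sum_{m\ge1}b_m m^{-s}$ of spherical Hecke functions on $G(\mathbb A^V)$ defined by
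$$\operatorname{tr}\pi^V(b_s)=L^V(s,\pi,r).$$

Let $\mathcal L$ be the set of Levi subgroups containing a fixed minimal one. Put $w_M^L=|W_0^M|/|W_0^L|$ and $w_M=w^G_M$. The constant term along $M$ of a spherical Hecke function $h$ on $G(\mathbb A^V)$ is written $h_M$.

We treat the centre as in [FL]. Let $A$ be the identity component of the real points of the maximal $\mathbb Q$-split central torus of $\operatorname{Res}_{F/\mathbb Q}G$. Then $J^M(\varphi)$ denotes Arthur's noninvariant trace formula for $M$, evaluated at the function $x\mapsto\int_A\varphi(ax)\,da$ on $M(\mathbb A)^1$. Weighted orbital integrals are also integrated over $A$. For a distribution $D$ put
$$D_s(f)=\sum_{m\ge1}D(f\otimes b_m)\,m^{-s},\qquad f\in\mathcal H(G_V).$$

Invariant trace formulas are defined recursively by
$$J^L(g\otimes h_L)=\sum_{M\subset L}w^L_M\,\hat I^M\big(\phi^L_M(g)\otimes h_M\big).\tag{1}$$
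Here $\phi^L_M(g)$ is the Fourier transform of the weighted character of $g$, a function on $\Pi_{\rm temp}(M_V)\times\mathfrak a_M$. We write $I^{\rm can}$ for the result when the weighted characters at $V$ have the canonical normalization of [A98]. Thus $I^{\rm can}_s$ is the distribution $I^r_s$ of [W].

### 1.2 Previous results

Finis, Lapid and Müller [FLM, FL] proved that both sides of $J_s(f)$ converge for $\operatorname{Re}s$ large. For the standard representation of $\mathrm{GL}_n$ the range is $\operatorname{Re}s>(n+1)/2$.

The main theorem of [W] gives spectral and geometric expansions of $I_s^{\rm can}(f)$ for $\operatorname{Re}s$ large. That paper proposes to obtain an $r$-trace formula by continuing the distribution to $s=1$. The recent sequel [W26] also works only for $\operatorname{Re}s$ large.

The best continuation result that I know is due to Matz [Ma]. She continued the Lie algebra form of $J_s$ for $\mathrm{GL}_n/\mathbb Q$ with $n\le3$, and identified the nilpotent contribution as the obstacle in higher rank. In Langlands' original approach, Altuğ [Al] and Cheng [Che] obtained asymptotics for the standard representation of $\mathrm{GL}_2/\mathbb Q$. Deng and Espinosa [DE] isolated the residual spectrum for $\mathrm{GL}_3/\mathbb Q$.

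### 1.3 New results

In §2 we construct invariant distributions ${}^cI$, ${}^cI_M(\gamma)$ and ${}^cI_M(\pi)$, which depend only on the character of $f$. For $M=G$ the last two are the ordinary orbital integrals and characters. Let $\rho$ be half the sum of the positive absolute roots, and put
$$\sigma_r=1+\max\{\langle\rho,\mu\rangle:\mu\text{ a weight of }r\}.$$

**Theorem A.** *Let $G$, $r$, $V$ and $f\in\mathcal H(G_V)$ be arbitrary. For $\operatorname{Re}s>\sigma_r$ the series $J_s(f)$ and ${}^cI_s(f)$ converge absolutely, and*
$$\begin{aligned}{}^cI_s(f)&=\sum_{t\ge0}\sum_{M\in\mathcal L}w_M\int_{\Pi_t(M)}a^M(\pi)\,L^V(s,\pi,r)\;{}^cI_M(\pi_V,f)\,d\pi\\&=\sum_{m\ge1}m^{-s}\sum_{M\in\mathcal L}w_M\sum_\gamma a^M(\gamma,b_m)\;{}^cI_M(\gamma,f).\end{aligned}$$

The coefficients are recalled in §2.2. For split $G$, the $L$-series of the trivial representation has abscissa of convergence exactly $\sigma_r$.

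**Theorem B.** *Let $r$ be the standard representation and $f\in\mathcal H(G_V)$. In the following cases, $J_s(f)$ and ${}^cI_s(f)$ extend meromorphically to $\mathbb C$.*

*(i) $G=\mathrm{GL}_n$. The poles lie among the points*
$$s_{\mathbf d}=\frac12+\frac{d_1^2+\dots+d_j^2}{2n},\qquad \mathbf d=(d_1,\dots,d_j)\text{ a partition of }n.$$
*The order of a pole is at most the largest number of parts of a partition giving that point. The functions have polynomial growth in vertical strips.*

*(ii) $G$ is a symplectic, special orthogonal or unitary group, not necessarily quasi-split. Here we take $V$ to contain the places above $2$, and for $v\notin V$ we take $K_v$ to be the stabilizer of a self-dual lattice.*

In these cases $\operatorname{Res}_{s=1}{}^cI_s$ is therefore a well-defined invariant distribution. It is obtained, as [W] proposed, without removing the nontempered spectrum. In case (i), Mellin inversion gives, for $W\in C_c^\infty(0,\infty)$ and every $N$,
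$$\sum_m{}^cI(f\otimes b_m)\,W(m/X)=\sum_{\mathbf d}X^{s_{\mathbf d}}p_{\mathbf d}(\log X)+O(X^{-N}),$$
with polynomials $p_{\mathbf d}$.

The next theorem shows that $I^{\rm can}$ has to be modified.

**Theorem C.** *Let $G=\mathrm{GL}_n/\mathbb Q$ with $n\ge6$, let $r$ be standard, and let $V$ contain at least two primes. Put*
$$\beta=\frac{n+1}2-\frac5n,\qquad \mathcal E=\bigcup_{p\in V,\ p<\infty}\frac{2\pi}{n\log p}\mathbb Z,$$
$$\Omega=\{\operatorname{Re}s>\beta\}\smallsetminus\{\operatorname{Re}s\le\beta+\tfrac1n,\ \operatorname{Im}s\in\mathcal E\}.$$
*There is a spherical $f\in\mathcal H(G_V)$ such that $I^{\rm can}_s(f)$ extends meromorphically to $\Omega$, but not to the union of $\Omega$ with any disc centred on the line $\operatorname{Re}s=\beta$. In particular, it extends to no right half-plane containing $s=1$.*

The slits in $\Omega$ allow for Maass forms that violate the Ramanujan conjecture. All three theorems are unconditional.

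Theorems B and C are the main results. Theorem A combines known tools with an elementary estimate. We use compactly supported $f$. The paper [W] allows a larger space, but notes that compact support suffices for its applications. Continuation for general $r$ remains open, and we prove nothing new about individual $L$-functions.

## 2. The invariant formula

### 2.1 Construction

The idea of support-preserving variants of $\phi_M$ is due to Arthur [A88a, §4]. A version with smooth cutoffs appears in Waldspurger [Wa, §5.8]. We give the form we need.

In this section the weighted characters $J^L_M(\pi_\lambda,g)$ are normalized as in [A89, A88a, A88b]. For $M\subset L$ and $g\in\mathcal H(L_V)$ put
$$\phi^L_{M,\mu}(g)(\pi,X)=\int_{\mu+i\mathfrak a_M^*}J^L_M(\pi_\lambda,g)\,e^{-\lambda(X)}\,d\lambda,\qquad \phi^L_M=\phi^L_{M,0}.$$
We use three results of Arthur.

**(F1)** As a function of tempered $\pi$ and of $X\in\mathfrak a_M$, $\phi^L_{M,\mu}(g)$ lies in the space $\mathcal I_{ac}(M_V)$ [A89, Theorem 12.1]. This space is a $C^\infty(\mathfrak a_M)$-module. Its elements with bounded support in $X$ are the characters $\phi^M_M(g')$ of the functions $g'\in\mathcal H(M_V)$.

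**(F2)** There is $C=C(g)$ such that, for tempered $\pi$, the function $J^L_M(\pi_\lambda,g)$ is holomorphic wherever $\operatorname{Re}\lambda$ is at distance at least $C$ from the root hyperplanes. There it is $O_{\pi,N}\big(e^{C\|\operatorname{Re}\lambda\|}(1+\|\operatorname{Im}\lambda\|)^{-N}\big)$. This follows from the rationality of normalized intertwining operators; see [A88a, §4].

**(F3)** Each of the following families $(D^L)_{L\in\mathcal L}$ can be written as
$$D^L(g)=\sum_{R\subset L}Y^R\big(\phi^L_R(g)\big),$$
with linear forms $Y^R$ independent of $L$ [A88a, §§2–3; A88b, §§2, 5]:

- (a) $D^L(g)=w_LJ^L(g\otimes h_L)$;
- (b) $D^L(g)=J^L_M(\gamma,g)$;
- (c) $D^L(g)=\phi^L_{M,\mu}(g)(\pi,X)$, with $\pi$ unitary.

In (b) and (c), $D^L=Y^L=0$ unless $L\supset M$. In (c) with $\pi$ tempered, $Y^M$ is evaluation at $(\pi,X)$.

For each $M$, fix a smooth partition of unity $(\omega_P)$ on $\mathfrak a_M$, indexed by the parabolic subgroups of $G$ with Levi factor $M$. We require $\omega_P$ to be supported within bounded distance of the chamber $\mathfrak a_P^+$. Choose $\mu_P$ deep in the corresponding chamber of $\mathfrak a_M^*$, and set
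$${}^c\phi^L_M(g)=\sum_P\omega_P\cdot\phi^L_{M,\mu_P}(g).$$
By (F2), this does not depend on the $\mu_P$.

It has bounded support in $X$. Indeed, let $X\in\operatorname{supp}\omega_P$ be large, and choose $X'\in\mathfrak a_P^+$ at bounded distance from $X$. Identify $\mathfrak a_M$ with its dual and replace $\mu_P$ by $\mu_P+tX'$. The integral is then $O\big(e^{t(C\|X'\|-\langle X',X\rangle)}\big)$, which tends to $0$ as $t\to\infty$. By (F1), ${}^c\phi^L_M(g)$ is therefore the character of a Hecke function. Also ${}^c\phi^M_M=\phi^M_M$.

Call a family $g_L\in\mathcal H(L_V)$, $L\in\mathcal L$, a *lift* of $f$ if
$$g_G=f,\qquad \sum_{L\supset M}{}^c\phi^L_M(g_L)=0\quad\text{for all }M\ne G.$$
Lifts exist, by descending induction on $M$. Given a lift, define
$${}^cI(f\otimes h)=\sum_Lw_LJ^L(g_L\otimes h_L),\qquad {}^cI_M(*,f)=\sum_{L\supset M}J^L_M(*,g_L),\tag2$$
where $*$ is a conjugacy class or a unitary representation of $M_V$.

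**Proposition 1.** *The expressions (2) are linear in $f$, independent of the lift, and depend only on the character of $f$.*

*Proof.* Linear combinations of lifts are lifts. So it suffices to show that (2) vanishes when $f$ has character zero.

Put $\theta_R=\sum_{L\supset R}\phi^L_R(g_L)$. For each family in (F3),
$$\sum_LD^L(g_L)=\sum_RY^R(\theta_R).\tag3$$
We have $\theta_G=0$. Let $M\ne G$, and suppose that $\theta_R=0$ for all $R\supsetneq M$. Applied to family (c), equation (3) gives
$$\sum_{L\supset M}\phi^L_{M,\mu_P}(g_L)=\theta_M$$
for every $P$. Multiplying by $\omega_P$ and summing over $P$ gives $\theta_M=0$.

Thus all $\theta_R$ vanish, and so does (3). This proves the claim for (a) and (b). For weighted characters, use (c) with $\mu=0$ and Fourier inversion in $X$. ∎

### 2.2 Proof of Theorem A

**Lemma 2.** *If $\sigma>\sigma_r$, then $\sum_m\|b_{m,L}\|_{L^1}\,m^{-\sigma}<\infty$ for every $L\in\mathcal L$.*

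*Proof.* The $b_{m,L}$ form the basic function of $(L,r|_{{}^LL})$. Since $\rho_L$ is the average of two Weyl conjugates of $\rho$, it suffices to treat $L=G$. Put $\kappa=\sigma_r-1$.

Let $b_{v,k}$ be the spherical function with Satake transform $\operatorname{tr}\operatorname{Sym}^kr$, and normalize $\operatorname{vol}K_v=1$. The spherical Plancherel measure is a probability measure on the tempered spectrum. Hence $\|b_{v,k}\|_2\le\dim\operatorname{Sym}^kr$.

The Satake transform is triangular. So $b_{v,k}$ is supported on $O((k+1)^{\operatorname{rk}G})$ double cosets, indexed by dominant $\lambda$ with $\langle\rho,\lambda\rangle\le k\kappa$. Each has volume $O(q_v^{2k\kappa})$. By Cauchy–Schwarz,
$$\|b_{v,k}\|_1\le C(k+1)^Cq_v^{k\kappa},$$
with $C$ independent of $v$ and $k$. Since $\|b_{v,0}\|_1=1$, the Euler product converges for $\sigma>1+\kappa$. ∎

Let $J_t$ be the part of the spectral side on which the imaginary part of the infinitesimal character has norm $t$. Arthur's expansion [A88b, §4] reads
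$$J^L_t(g\otimes h_L)=\sum_{M\subset L}w^L_M\int_{\Pi_t(M)}a^M(\pi)\operatorname{tr}\pi^V(h_M)\,J^L_M(\pi_V,g)\,d\pi.\tag4$$
Here $\Pi_t(M)$ is his spectral set, together with the twists by $i(\mathfrak a_M^G)^*$, and the integrals converge absolutely.

The fine geometric expansion [A86] and the splitting formula give, as in [A02, §2], the finite sum
$$J^L(g\otimes h_L)=\sum_{M\subset L}w^L_M\sum_\gamma a^M(\gamma,h)\,J^L_M(\gamma,g).\tag5$$
Here $\gamma$ runs over conjugacy classes in $M_V$, and
$$a^M(\gamma,h)=\sum_{R\subset M}w^M_R\sum_{\dot\gamma\in(R(F))_{R,S}}a^R(S,\dot\gamma)\,J^M_R(\dot\gamma_{S\smallsetminus V},h_M)\,[\dot\gamma_V^M:\gamma].$$
The set $S$ is large in terms of $h$ and the supports involved. The bracket is the coefficient of $\gamma$ in the induced class.

By [FLM], at a fixed level, $\sum_t|J_t^L(\varphi)|$ is bounded by a sum of $L^1$-norms of finitely many archimedean derivatives of $\varphi$. Hence
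$$\sum_t|J^L_t(g\otimes h_L)|\ll_g\|h_L\|_1.$$
Apply this, (4) and (5) to a lift of $f$, with $h=b_m$. By Lemma 2 we may multiply by $m^{-s}$, sum over $m$, and interchange this sum with the sum over $t$. We may also move it inside the integral in (4), because $|\operatorname{tr}\pi^V(b_{m,M})|\le\|b_{m,M}\|_1$ for unitary $\pi$. Summing over $L$ with weights $w_L$ proves Theorem A. ∎

By (2), ${}^cI_s(f)$ is a finite linear combination of series
$$J^L_s(g)=\sum_mJ^L(g\otimes b_{m,L})\,m^{-s},\qquad g\in\mathcal H(L_V).$$
It therefore suffices to prove Theorem B for these series.

## 3. General linear groups

Let $L=\prod_i\mathrm{GL}_{n_i}\subset\mathrm{GL}_n$, with Lie algebra $\mathfrak l$ of dimension $d$. We follow Matz's use of Poisson summation on $\mathfrak l$. The new ingredient is Lemma 3.

For a Schwartz function $\Phi$ on $\mathfrak l(\mathbb A)$ and $a\in\mathbb A^\times$, put $\tau_a\Phi(X)=\Phi(aX)$. For $t>0$, let $\tau_t$ be scaling by the element of $A$ of idelic norm $t$.

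Partition $\mathfrak l(F)$ into classes $\mathfrak o$ according to the characteristic polynomials of the blocks. Chaudouard [Cha] defines tempered distributions $J_{\mathfrak o}$ by applying Arthur's truncation to the kernels
$$\sum_{X\in\mathfrak m_P(F)\cap\mathfrak o}\int_{\mathfrak n_P(\mathbb A)}\Phi\big(x^{-1}(X+U)x\big)\,dU.\tag6$$
He proves [Cha, Théorèmes 3.1 and 4.5] that $\sum_{\mathfrak o}|J_{\mathfrak o}(\Phi)|<\infty$ and that
$$\sum_{\mathfrak o}J_{\mathfrak o}(\Phi)=\sum_{\mathfrak o}J_{\mathfrak o}(\hat\Phi).\tag7$$
By Banach–Steinhaus, $\sum_{\mathfrak o}|J_{\mathfrak o}(\Phi)|$ is a continuous seminorm in $\Phi_\infty$ when the finite part of $\Phi$ is fixed. Write $J_{\rm nil}$ for the nilpotent term and $J'$ for the sum of the others.

Let $\mathcal K_L$ be the set of dimensions of unipotent radicals $N_Q$ of parabolic subgroups $Q\subset L$. For $k\in\mathcal K_L$ put
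$$e_L(k)=1+\max\{\dim\mathfrak a_Q^L:\dim N_Q=k\}.$$

**Lemma 3.** *We have $J_{\rm nil}(\tau_t\Phi)=\sum_{k\in\mathcal K_L}t^{-k}p_k(\log t,\Phi)$. Here $p_k$ is a polynomial of degree less than $e_L(k)$, whose coefficients are tempered distributions in $\Phi$.*

*Proof. Step 1.* Let $D$ be a tempered distribution that is invariant under conjugation by $L(\mathbb A)$ and under scaling by $F^\times$. Suppose that at each finite place it is supported on the nilpotent cone. We claim that
$$D\circ\prod_{k\in\mathcal K_L}(\tau_a-|a|^{-k})=0\qquad(a\in\mathbb A^\times).\tag8$$

At a finite place $v$, the invariant distributions supported on the nilpotent cone are spanned by the nilpotent orbital integrals [HC]. Every nilpotent orbit of $L$ is a Richardson orbit. Its orbital integral is therefore a multiple of $\int_{K_v}\int_{\mathfrak n_Q(F_v)}\Phi_v(x^{-1}Ux)\,dU\,dx$ for some $Q$. On it, $\tau_a$ acts by $|a|^{-\dim N_Q}$.

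Fix $v$ and decompose $D=\sum_kD_k$ according to the characters $|\cdot|^{-k}$ of $F_v^\times$. Each $D_k$ is obtained from $D$ by a polynomial in a scaling operator, so it satisfies the same hypotheses as $D$.

The function $u(a)=|a|^kD_k(\tau_a\Phi)$ is continuous on the compact group $\mathbb A^\times/F^\times F_v^\times$, hence bounded. For any finite place $w$, its restriction to a coset of $F_w^\times$ is a linear combination of integral powers of $|\cdot|_w$. Being bounded, this restriction is constant. Thus $u$ is invariant under the dense subgroup $F^\times\mathbb A_f^\times$, so it is constant. This proves (8).

*Step 2.* We show by induction on $\dim L$ that
$$J_{\rm nil}\circ\prod_{k\in\mathcal K_L}(\tau_a-|a|^{-k})^{e_L(k)}=0.\tag9$$
Under conjugation by $y\in L(\mathbb A)$ one has
$$J_{\rm nil}(\Phi^y)-J_{\rm nil}(\Phi)=\sum_{Q\ne L}J^{M_Q}_{\rm nil}(\Phi_{Q,y}).$$
The sum is over standard parabolic subgroups, and
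$$\Phi_{Q,y}(X)=\int_K\int_{\mathfrak n_Q(\mathbb A)}\Phi\big(x^{-1}(X+U)x\big)\,u'_Q(x,y)\,dU\,dx$$
with a weight $u'_Q$ independent of $\Phi$. This is [A81, Theorem 3.2]. Its proof is a manipulation of the truncation functions and applies unchanged to (6).

We have
$$(\tau_a\Phi)_{Q,y}=|a|^{-\dim N_Q}\tau_a(\Phi_{Q,y}),\qquad e_{M_Q}(k)\le e_L(k+\dim N_Q)-1\quad(Q\ne L).$$
By the induction hypothesis, the distribution
$$D=J_{\rm nil}\circ\prod_{k\in\mathcal K_L}(\tau_a-|a|^{-k})^{e_L(k)-1}$$
is therefore invariant under conjugation. The other hypotheses of Step 1 are clear from (6). So (8) gives (9).

Letting $a\to1$ in $A$ turns (9) into the differential equation
$$\prod_k(t\partial_t+k)^{e_L(k)}J_{\rm nil}(\tau_t\Phi)=0.$$
Its solutions have the stated form. The coefficients are linear combinations of derivatives at $t=1$, so they are tempered distributions. ∎

**Lemma 4.** *For every $N$ and all $t\ge1$, we have $\sum_{\mathfrak o\ne\rm nil}|J_{\mathfrak o}(\tau_t\Phi)|\ll_Nt^{-N}$. The implied constant is a continuous seminorm in $\Phi_\infty$.*

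*Proof.* Let $c(X)$ be the vector of non-leading coefficients of the characteristic polynomials of the blocks of $X$. Only classes with $c(\mathfrak o)$ in a fixed lattice of $F_\infty^n$ contribute. Choose $\chi\in C_c^\infty(F_\infty^n)$ equal to $1$ near $0$ and vanishing at the other lattice points.

By (6), the sum is unchanged if $\tau_t\Phi_\infty$ is replaced by $(1-\chi\circ c)\,\tau_t\Phi_\infty$. Every Schwartz seminorm of the latter is $O(t^{-N})$, since $1-\chi\circ c$ vanishes near $0$ and has polynomially bounded derivatives. ∎

*Proof of Theorem B(i).* The basic function of $L$ is the characteristic function of $\mathfrak l(\hat{\mathcal O}^V)$ times $\prod_i|\det x_i|^{s+(n_i-1)/2}$ [GJ]. Put
$$\Phi_s=\Big(g\cdot\prod_i|\det x_i|_V^{-s-(n_i-1)/2}\Big)\otimes\mathbf 1_{\mathfrak l(\hat{\mathcal O}^V)},$$
extended by zero. This is an entire family of Schwartz functions. Its finite parts lie in a fixed finite-dimensional space, and its seminorms grow polynomially in vertical strips.

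Singular classes contribute nothing for $\Phi_s$. For invertible $X\in\mathfrak m_P(F)$ we have $X+\mathfrak n_P=XN_P$, so by the product formula (6) is Arthur's kernel on the group. Hence
$$m^{-s}J^L(g\otimes b_{m,L})=\int_0^\infty t^{ns+(d-n)/2}\sum_{\mathfrak o}J_{\mathfrak o}(\tau_t\Phi_s)\,\frac{dt}t,$$
where $\mathfrak o$ runs over the classes with $\prod_{v\notin V}|\det\mathfrak o|_v=1/m$.

For $t\le1$, continuity gives $\sum_{\mathfrak o}|J_{\mathfrak o}(\tau_t\Phi_s)|\ll_st^{-C}$, with $C$ independent of $s$. Together with Lemma 4, this lets us sum over $m$ when $\operatorname{Re}s$ is large. Applying (7) on $t\le1$ then gives
$$\begin{aligned}J^L_s(g)={}&\int_1^\infty t^{ns+(d-n)/2}J'(\tau_t\Phi_s)\,\frac{dt}t+\int_1^\infty t^{-ns+(d+n)/2}J'(\tau_t\hat\Phi_s)\,\frac{dt}t\\&+\int_1^\infty t^{-ns+(d+n)/2}J_{\rm nil}(\tau_t\hat\Phi_s)\,\frac{dt}t.\end{aligned}$$

The first two integrals are entire by Lemma 4. By Lemma 3, the third is a sum of terms
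$$c_{k,j}(s)\Big(ns-\frac{d+n}2+k\Big)^{-j},\qquad 1\le j\le e_L(k),$$
with $c_{k,j}$ entire. All these functions grow polynomially in vertical strips.

Finally, let $k=\dim N_Q$, where $M_Q$ has blocks of sizes $d_1,\dots,d_l$. Then $d-2k=\sum d_i^2$ and $1+\dim\mathfrak a_Q^L\le l$. This gives the stated poles and orders. ∎

## 4. Classical groups

Let $G$ be as in Theorem B(ii). A Levi subgroup $L$ is a product of general linear groups and a classical group. The representation $r|_{{}^LL}$ gives the $L$-function
$$L(s,\pi_0)\prod_iL(s,\pi_i)L(s,\tilde\pi_i).$$
We identify the kernel on the diagonal with an Eisenstein series, and then continue its regularized integral. The second step is in the spirit of [JLR, Z]. We restrict scalars to $\mathbb Q$.

### 4.1 The kernel

Apply the doubling construction [PSR, LR] to each factor of $L$. For a factor $\mathrm{GL}_m$, the doubled group is $\mathrm{GL}_{2m}$. We obtain a reductive group $H\supset L\times L$, a parabolic subgroup $R\subset H$, and unramified characters $\chi_s$ of $R(\mathbb A)$ with exponents affine in $s$. They have the following properties.

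- $R\cap(L\times L)$ is the diagonal copy of $L$, and $\chi_s$ is trivial on it.
- $R\cdot(L\times1)$ is open in $H$.
- For $v\notin V$ and $\operatorname{Re}s$ large, the normalized spherical section satisfies $b_{v,s}(x)=d_v(s)\,\varphi_{v,s}((x,1))$. The product $d^V(s)=\prod_{v\notin V}d_v(s)$ is a finite product of partial Hecke $L$-functions.

The last property is the unramified computation of the doubling integral.

At $V$, put $\varphi_{V,s}(p(x,1))=\chi_s(p)g(x)$ for $p\in R_V$, and extend by zero. Since $g$ has compact support, this is an entire family of smooth sections. Let $E_s$ be the associated Eisenstein series, and embed $L$ diagonally in $H$. Only the open orbit contributes to $E_s$ on $L$, so for $\operatorname{Re}s$ large
$$d^V(s)E_s(x)=\sum_{\gamma\in L(\mathbb Q)}(g\otimes b_{s,L})(x^{-1}\gamma x).\tag{10}$$

The family $E_s$ is meromorphic on $\mathbb C$. Away from its poles it has uniform moderate growth, locally uniformly in $s$ [La, BL]. Its constant term along a parabolic subgroup $Q\subset H$ is a finite sum of $A_Q$-eigenfunctions, whose exponents are affine functions of $s$ with real coefficients.

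Let $T_0$ be Arthur's distinguished truncation parameter, and fix a regular dominant $T_1$. Let $F^P(x,T)$ be Arthur's truncation functions on $L$ [A78]. Fix $t_0$ large, and for $t\ge t_0$ put
$$U(t,s)=\int_{L(\mathbb Q)\backslash L(\mathbb A)^1}F^L(x,T_0+tT_1)E_s(x)\,dx,\qquad\tilde U(z,s)=\int_{t_0}^\infty U(t,s)e^{-zt}\,dt.$$

Finis and Lapid [FL] show that the truncated integral of (10) differs from Arthur's polynomial $J^{L,T}(g\otimes b_{s,L})$ by $O\big((1+\|T\|)^Ce^{-\min_\alpha\alpha(T)}\big)$, where $\alpha$ runs over the simple roots. For a polynomial $p$, the residue of $\int_{t_0}^\infty p(t)e^{-zt}dt$ at $z=0$ is $p(0)$. Hence, for $\operatorname{Re}s$ large,
$$J^L_s(g)=d^V(s)\operatorname*{Res}_{z=0}\tilde U(z,s).\tag{11}$$

### 4.2 Continuation

**Lemma 5.** *The function $\tilde U(z,s)$ is a finite sum of terms $B(z,s)\prod_j(z-\lambda_j(s))^{-1}$. Here the $\lambda_j$ are affine, and $B$ is a meromorphic function of $s\in\mathbb C$ with values in the entire functions of $z$.*

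*Proof.* Put $T'=T_0+t_0T_1$ and $T=T_0+tT_1$. Arthur's partition [A78, Lemma 6.4] gives, almost everywhere,
$$F^L(x,T)=\sum_P\sum_{\delta\in P(\mathbb Q)\backslash L(\mathbb Q)}F^P(\delta x,T')\,\tau_P(H_P(\delta x)-T')\,\hat\tau_P(T-H_P(\delta x)).$$
Here $P$ runs over the standard parabolic subgroups of $L$. Put $h_P(X)=\max_{\varpi\in\hat\Delta_P}\varpi(X)/\varpi(T_1)$, with $h_L=0$. For $\operatorname{Re}z$ large, the Iwasawa decomposition gives
$$\tilde U(z,s)=\frac{e^{-zt_0}}z\sum_P\int_{(\mathfrak a_P^L)^+}u_P[E_s](X)\,e^{-2\rho_P(X)-zh_P(X)}\,dX,$$
where
$$u_P[\psi](X)=\int_{\mathcal C_P}\int_{N_P(\mathbb Q)\backslash N_P(\mathbb A)}\psi(ne^Xy)\,dn\,dy$$
and $\mathcal C_P$ is a compact set with a finite measure.

Subdivide the chamber into simplicial cones $\{\sum_ix_iX_i:x_i\ge0\}$, on each of which $h_P$ is linear and no root of $H$ changes sign. Fix such a cone. It lies in the closed positive chamber of a minimal parabolic subgroup of $H$, whose unipotent radical $N_0$ contains $N_P$. Also $h_P(X_i)>0$ for every $i$.

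Let $Q_i\subset H$ be the standard parabolic subgroup defined by $X_i$. Let $c_i$ be the constant term operator along $Q_i$. The $c_i$ are commuting projections on functions on $N_0(\mathbb Q)\backslash H(\mathbb A)$. So $u_P[E_s]=\sum_Iu_I$, where $I$ runs over the subsets of the index set and
$$u_I=u_P\Big[\prod_{i\in I}(1-c_i)\prod_{j\notin I}c_j\,E_s\Big].$$

The approximation of a function of uniform moderate growth by its constant terms [MW95, I.2.10–12] gives, for every $N$,
$$|u_I(x)|\ll_N\exp\Big(C\|x\|-N\sum_{i\in I}x_i\Big).\tag{12}$$
Here $C$ is independent of $N$, and the bound is locally uniform in $s$ after clearing poles.

Now let $j\notin I$. For $n\in N_0(\mathbb A)$, the commutator of $n$ and $e^{x_jX_j}$ lies in $N_{Q_j}(\mathbb A)$. Hence, as a function of $x_j$, $u_I$ is a linear combination of exponentials $e^{\ell(s)x_j}$. Here $\ell$ runs over a fixed finite set of affine functions with real coefficients. Thus $u_I$ is a finite sum of terms
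$$v\big((x_i)_{i\in I},s\big)\prod_{j\notin I}e^{\ell_j(s)x_j}.$$

By Vandermonde inversion, each $v$ is a linear combination of values of $u_I$ at finitely many integral points $(x_j)_{j\notin I}$, with coefficients meromorphic in $s$. By (12), $v$ decays faster than every exponential. So integration over the $x_i$, $i\in I$, gives an entire function of $z$. Integration over each remaining $x_j$ gives the factor
$$\big(zh_P(X_j)+2\rho_P(X_j)-\ell_j(s)\big)^{-1}.$$
This proves the lemma. ∎

Each $\lambda_j$ either vanishes identically or has at most one zero. Expanding at $z=0$ therefore shows that, outside a discrete set of $s$, the right side of (11) agrees with a meromorphic function on $\mathbb C$. This proves Theorem B(ii). ∎

## 5. The natural boundary

We use the notation of Theorem C. Spherical representations of $G_V$ have parameters $\nu=(\nu_{v,i})$, with $v\in V$ and $1\le i\le n$. We write $\hat f(\nu)$ for the spherical transform.

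### 5.1 The test function

**Lemma 6.** *For every $R>0$ there is a spherical $f\in\mathcal H(G_V)$ such that $\hat f(\nu)\neq0$ and $|\arg\hat f(\nu)|\le\pi/6$ whenever $\|\operatorname{Re}\nu_\infty\|\le R$.*

*Proof.* The function
$$\eta(z)=\prod_{j\ge1}\frac{\sinh(j^{-3/2}z)}{j^{-3/2}z}$$
is of Paley–Wiener type. It is real on $i\mathbb R$, and it is $O(e^{-|z|^{1/2}})$ on $|\operatorname{Re}z|\le2$. Hence
$$\Psi(z)=\int_{\mathbb R}\eta(z-iu)^2e^{-|u|^{1/2}}\,du$$
is of Paley–Wiener type. It satisfies $\Psi(iy)\gg e^{-|y|^{1/2}}$, and $|\Psi(x+iy)|\ll e^{-|y|^{1/2}}$ for $|x|\le2$. By Cauchy's estimate,
$$\Psi(x+iy)=\Psi(iy)\big(1+O(|x|)\big)\qquad(|x|\le1).$$
Take $f_p=\mathbf 1_{K_p}$ at the finite places of $V$. By the spherical Paley–Wiener theorem, we may choose $f_\infty$ with transform $\prod_i\Psi(\epsilon\nu_{\infty,i})$. For small $\epsilon$ this has the required property. ∎

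We fix such an $f$, with $R$ large in terms of $n$.

### 5.2 An expansion over trees

Let $\zeta_v$ be the local zeta factor, and put $c_v(z)=\zeta_v(z)/\zeta_v(1+z)$. Define the even function
$$\psi_v(z)=\frac12\Big(\frac{c_v'}{c_v}(z)+\frac{c_v'}{c_v}(-z)\Big).$$
Put $\Lambda_p=\frac{2\pi i}{\log p}\mathbb Z$ and $\Lambda_\infty=\{0\}$. In the strip $-1<\operatorname{Re}z<2$, the poles of $\psi_v$ are exactly the points of $1+\Lambda_v$. They are simple, with residue $-\frac12$. Away from its poles, $\psi_v$ grows at most logarithmically in vertical strips.

An *edge* is a triple $e=(v,i,j)$ with $v\in V$ and $i<j$. Put $\psi_e(\nu)=\psi_v(\nu_{v,i}-\nu_{v,j})$. A *tree for $M$* is a set of edges that forms a spanning tree on the set of blocks of $M$.

The canonical weighted character comes from the $(G,M)$-family
$$\mu_{Q|P}(\pi)^{-1}\mu_{Q|P}(\pi_{\Lambda/2})\,J_{Q|P}(\pi)^{-1}J_{Q|P}(\pi_\Lambda),\qquad\mu_{Q|P}=(J_{Q|P}J_{P|Q})^{-1}.$$
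By the Gindikin–Karpelevich formula, it acts on the spherical vector by a product, over places and roots, of factors
$$\frac{c_v(z+x)}{c_v(z)}\cdot\frac{c_v(z)\,c_v(-z)}{c_v(z+x/2)\,c_v(-z-x/2)}.$$
Here $z=\nu_{v,i}-\nu_{v,j}$ and $x=\Lambda_i-\Lambda_j$. The derivative of this factor at $x=0$ is $\psi_v(z)$. The roots that occur are those positive for $P$ and negative for $Q$.

Normalize measures so that the coroot lattices in $\mathfrak a_M^L$ have covolume one. Arthur's formula for such product families [A82, §7] shows that $\phi_M(f)$ has spherical transform
$$\hat f(\nu)\sum_{\mathcal T}\prod_{e\in\mathcal T}\big(-\psi_e(\nu)\big),$$
where $\mathcal T$ runs over the trees for $M$. The same formula holds block by block for $\phi^L_M$.

Let $f^M$ be the spherical function on $M_V$ with transform $\hat f\sum_{\mathcal T}\prod_{e\in\mathcal T}\psi_e$. It has almost compact support. Indeed, the inverse Fourier transform of the term $\mathcal T$ is supported within bounded distance of the span of the coroots of its edges, and this span maps isomorphically onto $\mathfrak a_M^G$. We claim that
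$$I^{\rm can}(f\otimes h)=\sum_Mw_MJ^M(f^M\otimes h_M).\tag{13}$$
To see this, substitute (13) and its analogues for Levi subgroups into the right side of (1). A given tree occurs once for each division of its edges into two sets. Its total weight is $\prod_{e\in\mathcal T}(\psi_e-\psi_e)$, which vanishes unless $\mathcal T$ is empty. So (13) solves the recursion (1).

On spherical functions, the spectral side of $J^M$ is integration against a measure $\mathfrak m_M$. We use the following facts about it.

- It is a product over the blocks $B$ of $M$, and it has polynomial growth in the archimedean parameter [FLM].
- It is supported on representations $\pi=\bigotimes_B\pi_B$ with trivial central character. Each $\pi_B$ is an isobaric sum of everywhere unramified Speh representations $\operatorname{Sp}(\sigma,l)$, with $\sigma$ unitary cuspidal [MW89].
- The local parameters of such a $\sigma$ have real parts in $[-\frac12,\frac12]$ [JS].
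- The trivial representation has mass $1$. For a block $\mathrm{GL}_2$, the rest of the measure consists of unit masses at the cusp forms, an absolutely continuous measure on the family $|\cdot|^{it}\boxplus|\cdot|^{-it}$, and an atom at $t=0$.

For $\operatorname{Re}s$ large we obtain
$$I^{\rm can}_s(f)=J_s(f)+\sum_{M\ne G}C_M\sum_{\mathcal T}\int\mathcal J(\pi,\mathcal T,s)\,d\mathfrak m_M(\pi),\tag{14}$$
with constants $C_M>0$, where
$$\mathcal J(\pi,\mathcal T,s)=\int_{\operatorname{Re}\mu=x}\hat f(\nu_\pi+\mu)\prod_{e\in\mathcal T}\psi_e(\nu_\pi+\mu)\,L^V(s,\pi_\mu)\,|d\mu|.$$
Here $\mu=(\mu_B)$ satisfies $\sum n_B\mu_B=0$, with $n_B$ the size of $B$. The point $x$ is any point at which the argument of each $\psi_e$ has real part in $(-1,1)$.

The choice of contour needs justification. Consider first a single Hecke function $h$. The trace of $f^M\otimes h_M$ on $\pi|_{M(\mathbb A)^1}$ is an entire function of the parameters of $\pi_V$. For tempered parameters, Fourier inversion expresses it as the integral with $x=0$. The edges of $\mathcal T$ are coordinates on the space of $\mu$, so the admissible $x$ always form a nonempty box. By Cauchy's theorem the integral is independent of $x$ in this box, and it is entire in the parameters. The two entire functions therefore agree. Since $x$ stays bounded, we may then sum over $h=b_m$ for $\operatorname{Re}s$ large.

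### 5.3 Most terms continue past $\beta$

Fix $M\ne G$, $\pi$ and $\mathcal T$. Let $l_B$ be the largest Speh length in $\pi_B$. Consider the real vectors $(y_B)$ satisfying the following conditions.

1. $y_B-(l_B-1)/2\ge1$ for every block $B$.
2. $|(y_B+\operatorname{Re}\nu_{v,i})-(y_{B'}+\operatorname{Re}\nu_{v,j})|\le1$ for every edge $(v,i,j)$ of $\mathcal T$, where $i\in B$ and $j\in B'$.

Choose one that minimizes $\sum n_By_B$, and write the minimum as $\frac{n(n+1)}2-\Delta$.

Take $x_B=y_B-\frac{n+1}2+\frac\Delta n$, moved slightly towards the centre of the box. For $\operatorname{Re}s>\frac{n+1}2-\frac\Delta n$, every cuspidal $L$-function in $L^V(s,\pi_\mu)$ is then evaluated to the right of $1$. There it is polynomially bounded in the archimedean parameter, while $\hat f$ decays rapidly. Hence the terms of (14) with $\Delta\ge11/2$ together define a holomorphic function on $\operatorname{Re}s>\beta-\frac1{2n}$.

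**Lemma 7.** *Put $k=n-2$. If $\Delta<11/2$, then one of the following holds.*

*(a) $M$ has two blocks and $\pi$ is trivial.*

*(b) The blocks have sizes $k,1,1$, and $\pi$ is trivial. Both edges end at the largest exponent of the large block.*

*(c) The blocks have sizes $k,2$, and $\pi=1\otimes\sigma$ with $\sigma$ nontrivial. The edge ends at the largest exponent of the large block.*

*Proof.* Call a block *grounded* if equality holds for it in condition 1. By minimality, no nonempty set of the $y_B$ can be decreased simultaneously. So we can order the blocks in such a way that each is either grounded or joined to an earlier *parent* block by an edge on which its own shifted exponent is smaller by exactly $1$.

Let the sizes in this order be $n_1,n_2,\dots$, and put $N_j=n_1+\dots+n_{j-1}$. Set $\epsilon_j=1$ if $n_j\ge3$ and $\pi_j$ is nontrivial, and $\epsilon_j=0$ otherwise. Put $e_j=(n_j-1-\epsilon_j)/2$. By the description of the spectrum, the real parts of the local parameters of $\pi_j$ lie in $[-e_j,e_j]$, and $(l_j-1)/2\le e_j$.

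With $u_j=N_j+1-(y_j-e_j)$, we have
$$\Delta=\sum_jn_j\big(u_j+\epsilon_j/2\big).$$
If block $j$ is grounded, then $u_j\ge N_j$. If it has parent $i$, then $y_j-e_j\le y_i+e_i-1$, that is,
$$u_j\ge2+(N_j-N_{i+1})+u_i+\epsilon_i.\tag{15}$$
If $\pi_i$ is trivial and the edge does not end at its largest exponent, then (15) improves by $1$. In all cases $u_j\ge\min(N_j,2)$.

Suppose first that $n_1=1$. With three or more blocks, $\Delta\ge n\ge6$. With two blocks and $\pi$ nontrivial, $\Delta\ge\frac32(n-1)$. This leaves case (a).

Now let $n_1\ge2$. Then $\Delta\ge2(n-n_1)$, so $n_1\ge n-2\ge4$. If $\pi_1$ were nontrivial, we would have $u_j\ge3$ for all $j\ge2$, and so
$$\Delta\ge\frac{n_1}2+3(n-n_1)\ge\frac{11}2.$$
Hence $\pi_1$ is trivial. Three sets of sizes remain.

- For sizes $(n-1,1)$ we are in case (a).
- For sizes $(k,2)$ we need $u_2<3$, which gives (a) or (c).
- For sizes $(k,1,1)$ we have $u_2\ge2$ and $u_3\ge3$. Each bound improves by $1$ unless the block is joined to the largest exponent of the first block. This gives (b). ∎

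The finitely many terms of type (a) are meromorphic on $\mathbb C$. Each is a one-dimensional integral in which the factor $L^V(s,\pi_\mu)$ has finitely many poles, moving affinely with $s$. When such a pole crosses the contour, it contributes a residue that is meromorphic in $s$. The term $J_s(f)$ in (14) is meromorphic by Theorem B.

### 5.4 The remaining terms

Put
$$Z(w)=\prod_{j=0}^{k-1}\zeta^V(w+j),\qquad w=s+\mu_1-\frac{k-1}2,$$
where $\mu_1$ belongs to the large block. In $\operatorname{Re}w>0$, the only pole of $Z$ is at $w=1$. It is simple, with positive residue.

Use the edge differences as variables of integration, taking the exponent of the large block minus that of the small one. In case (b), with variables $z$ and $z'$,
$$w-1=s-\beta+\frac{(z-1)+(z'-1)}n,$$
$$L^V(s,\pi_\mu)=Z(w)\,\zeta^V(w+k-1-z)\,\zeta^V(w+k-1-z').$$
In case (c), let $\nu$ be the parameter of $\sigma_v$ at the end of the edge. Then
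$$w-1=s-\beta+\frac{2(z-1+\nu)}n,\qquad L^V(s,\pi_\mu)=Z(w)\,L^V(w+k-1-z-\nu,\sigma).$$

For $\operatorname{Re}s$ large, move each contour from real part $0$ to real part $7/4$. Each point $z=1+\xi$, $\xi\in\Lambda_v$, contributes with the positive coefficient $-\operatorname{Res}\psi_v=\frac12$.

Every term that still contains a contour integral has $\operatorname{Re}(w-1)\ge\operatorname{Re}(s-\beta)+\frac1{2n}$. Its other $L$-arguments lie to the right of $w$, since $k\ge4$. These terms are therefore holomorphic on $\operatorname{Re}s>\beta-\frac1{2n}$.

Up to a meromorphic function on that half-plane, $I^{\rm can}_s(f)$ thus equals the total of the pure residue terms:
$$\mathcal R(s)=\int\hat f(\nu_\alpha)\,Z(1+s-s_\alpha)\,L_\alpha(k-1+s-s_\alpha)\,d\mathfrak m(\alpha).$$
The index $\alpha$ records $M$, $\mathcal T$, $\pi$ and the poles at which residues are taken. The data are
$$\begin{aligned}\text{(b)}\quad&s_\alpha=\beta-\frac{\xi+\xi'}n,&&L_\alpha(u)=\zeta^V(u-\xi)\,\zeta^V(u-\xi'),\\\text{(c)}\quad&s_\alpha=\beta-\frac{2(\xi+\nu)}n,&&L_\alpha(u)=L^V(u-\xi-\nu,\sigma).\end{aligned}$$
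The parameters $\nu_\alpha$ are independent of $s$, and their real parts are bounded in terms of $n$. The measure $\mathfrak m$ has polynomial growth. It gives positive mass to each index of type (b), and to each index of type (c) with $\sigma$ cuspidal.

We always have $|\operatorname{Re}s_\alpha-\beta|\le1/n$. If $\operatorname{Re}s_\alpha\ne\beta$, then $\sigma_v$ is a complementary series with trivial central character. In that case $2i\operatorname{Im}\nu\in\Lambda_v$, so $\operatorname{Im}s_\alpha\in\mathcal E$. It follows that $\mathcal R$ is holomorphic on $\Omega$. This proves the first assertion of Theorem C.

Now let $s_0=\beta+iy$ with $y\notin\mathcal E$. For $0<\delta<1$ and all $\alpha$,
$$|s_0+\delta-s_\alpha|\ge\min\big(\delta,\operatorname{dist}(y,\mathcal E)\big).$$
By dominated convergence,
$$\lim_{\delta\downarrow0}\delta\,\mathcal R(s_0+\delta)=\operatorname*{Res}_{w=1}Z(w)\cdot\sum_{s_\alpha=s_0}\mathfrak m(\{\alpha\})\,\hat f(\nu_\alpha)\,L_\alpha(k-1).\tag{16}$$
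The absolutely continuous part of the Eisenstein spectrum contributes nothing to this limit. Neither does the atom at $t=0$, because its points satisfy $\operatorname{Im}s_\alpha\in\mathcal E$. So all the masses in (16) are positive.

Each $L_\alpha(k-1)$ in (16) is an Euler product of degree two, evaluated at real part $k-1\ge3$, with local roots of size at most $p^{1/2}$. Hence
$$|\arg L_\alpha(k-1)|\le2\log\zeta(5/2)<2\log(5/3)<\pi/3.$$
By Lemma 6, every term of (16) has positive real part. The limit is therefore nonzero whenever the sum is nonempty.

Let $p\ne p'$ be primes in $V$. The terms of type (b) make the sum nonempty for every
$$y\in\frac{2\pi}n\Big(\frac{\mathbb Z}{\log p}+\frac{\mathbb Z}{\log p'}\Big)\smallsetminus\mathcal E.$$
This set is dense in $\mathbb R$, because $\log p/\log p'$ is irrational and $\mathcal E$ is closed and discrete. Thus $\mathcal R$ is unbounded near each point of a dense subset of the line $\operatorname{Re}s=\beta$. The poles of a meromorphic function are isolated, so neither $\mathcal R$ nor $I_s^{\rm can}(f)$ extends to a disc centred on that line. This proves Theorem C. ∎
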